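\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}{Construction}
\newtheorem{problem}{Problem}
\newcommand{\opt}{\mathrm{opt}}

\title{Beating one third for protein folding\\ in the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the two-dimensional HP model a protein is a string of letters $H$ and $P$, and the task is to lay it out in the square lattice with as many $H$--$H$ contacts as possible. The best known approximation ratio has been $1/3$ since Newman's algorithm of 2002.

We break this barrier by giving a polynomial-time algorithm with ratio $0.334$. The main tool is a folding rule based on a queue. It is a loose counterpart of the idea of dust at different scales, which Cs\'oka, Bl\'azsik, Kir\'aly and Lenger used to build necklaces that fold badly. We also give a better ratio for strings in which one parity carries more letters $H$ than the other.
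\end{abstract}

\section{Introduction}

The hydrophobic--polar (HP) model of Dill \cite{Dill} is a standard combinatorial model of protein folding. A protein is a string $S$ over $\{H,P\}$. A \emph{folding} maps the positions of $S$ injectively to $\mathbb Z^2$ so that consecutive positions go to adjacent points. A \emph{contact} is a pair of non-consecutive positions that both carry $H$ and go to adjacent points. Let $\opt(S)$ be the largest number of contacts in a folding. Computing it is NP-hard \cite{CGPPY}.

Colour the letters $H$ red or blue according to the parity of their position, and let $n$ be the size of the smaller colour class. The lattice is bipartite, so each contact joins a red and a blue letter. An inner position has only two neighbouring points that are not used by the chain itself. Hence
\begin{equation}\label{upper}
\opt(S)\le 2n+2 .
\end{equation}
We say that an algorithm has \emph{ratio} $\alpha$ if it always finds at least $\alpha\cdot\opt(S)-O(1)$ contacts.

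Hart and Istrail \cite{HI} gave an algorithm with ratio $1/4$, and Mauri, Pavesi and Piccolboni \cite{MPP} gave another one with the same guarantee. In 2002 Newman improved the ratio to $1/3$.

\begin{thm}[\cite{Newman}]\label{newman}
A folding with at least $\frac23n-O(1)$ contacts can be found in polynomial time.
\end{thm}

She also gave strings whose optimum is only about half of the bound \eqref{upper}. For the cubic lattice, Newman and Ruhl \cite{NR} later raised the ratio $3/8$ of \cite{HI} to $0.37501$. For the square lattice, as far as we know, Theorem \ref{newman} has not been improved; see \cite{IL} for a survey. This leaves the following question.

\begin{problem}\label{prob}
Is there a polynomial-time algorithm for the HP model in the square lattice with ratio larger than $1/3$?
\end{problem}

The question is closely related to necklace folding. Lyngs{\o} and Pedersen \cite{LP} proposed closing the string into a necklace, folding it in two, and matching the letters of opposite colours across the fold. With one contact per pair, a matching that covers a fraction $\mu$ of the letters $H$ guarantees at best the ratio $\mu/2$. They conjectured that $\mu=2/3$ is always possible. Cs\'oka, Bl\'azsik, Kir\'aly and Lenger \cite{CBKL} refuted this with necklaces for which $\mu\le2-\sqrt2+o(1)$, so this plan cannot even reach $1/3$. In their necklaces an arc of one colour is sprinkled with \emph{dust} of the other colour, at a scale that varies from arc to arc. What a fold can gain from two facing arcs is then governed by which of them has the larger scale. A similar construction appears in the work of Bukh, Guruswami and H{\aa}stad \cite{BGH} on deletion codes.

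Our folding rule, based on a queue, is a loose counterpart of this idea and borrows the term dust. Newman's algorithm uses only red letters on one side of the fold and only blue letters on the other. It is weakest when the red letters are packed tightly and the blue ones are spread out, or vice versa. For such strings we regard the red letters, taken in pairs, as dust among the blue ones, and we measure the scale of the dust at every point of the necklace. At each point of the fold, the side with the larger scale supplies the dust and the other side supplies a blue letter. Thus both colours are used on both sides. Together with two foldings for the remaining strings, this answers Problem \ref{prob}.

\begin{thm}\label{main}
A folding with at least $\frac{401}{600}n-O(1)$ contacts can be found in deterministic polynomial time. In particular, the HP model in the square lattice can be approximated with ratio $\frac{401}{1200}>0.334$.
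\end{thm}

\begin{rem}
The numerical gain is small, and we do not determine the best possible ratio. The strategy of playing foldings for finely mixed strings against foldings for strings with long uniform parts was also used in \cite{NR}.
\end{rem}

Section \ref{simple} sets up the geometry and recovers Theorem \ref{newman} from a simple construction. In Section \ref{proof} we give three further constructions and show that the best of them proves Theorem \ref{main}. Section \ref{unbalanced} treats strings whose colour classes have different sizes.

\section{The simple folding}\label{simple}

The shapes used in this section, and Construction \ref{c1}, are essentially those of Newman \cite{Newman}. We present them in a form that allows averaging over many foldings.

Append two or three letters $P$ so that the length $N$ becomes even, and join the two ends. A folding of this \emph{necklace} as a closed polygon gives a folding of $S$. Decrease $n$ by one if it is odd, and assume $n\ge2$. Select $n$ red and $n$ blue letters and call them \emph{beads}. All other letters are ignored. We number the positions periodically by all integers.

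Our foldings have two strands. The \emph{upper} strand runs through the positions in increasing order, and the \emph{lower} one in decreasing order. A \emph{block} $(x,x';y,y')$, where $x+y$ is odd, takes the upper strand from $x$ to $x'$ and the lower strand from $y$ to $y'$. There are three types, each with a list of \emph{touching} pairs.
\begin{itemize}
\item In a \emph{rung}, $x'=x$ and $y'=y$. The touching pair is $xy$.
\item In a \emph{down-step}, $x'-x$ and $y-y'$ are positive and even. The touching pairs are $xy$, $x'y$ and $x'y'$.
\item An \emph{up-step} satisfies the same conditions, and its touching pairs are $xy$, $xy'$ and $x'y'$.
\end{itemize}
The \emph{value} of a block is the number of its touching pairs that consist of two beads. Rungs, and down-steps with $x'=x+2$, are \emph{open above}. Rungs, and up-steps with $y'=y-2$, are \emph{open below}.

Consider two consecutive blocks in a sequence. Let $g$ and $g'$ be the distances travelled between them by the upper and the lower strand. These have the same parity. The sequence is a \emph{ladder} if the following always holds:
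\begin{quote}
$g,g'\ge2$; if $g>g'=2$, then the later block is open above; and if $g'>g=2$, then the later block is open below.
\end{quote}
A two-way infinite ladder is \emph{periodic} if it is invariant under a shift $(x,y)\mapsto(x+W_1N,\,y-W_2N)$ with positive integers $W_1,W_2$. Its \emph{rate} is the total value of a period divided by $W_1+W_2$.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.75]
\draw[thick] (-1,0)--(1,0)--(1,2)--(2,2)--(2,0)--(3,0)--(3,-1)--(5,-1)--(5,1)--(6,1)--(6,0)--(7,0);
\draw[thick] (-1,-1)--(2,-1)--(2,-3)--(3,-3)--(3,-2)--(6,-2)--(6,-1)--(7,-1);
\draw[very thick,dotted] (0,0)--(0,-1) (2,0)--(2,-1)--(3,-1)--(3,-2) (5,-2)--(5,-1)--(6,-1)--(6,0);
\foreach \p in {(0,0),(2,0),(3,-1),(5,-1),(6,0)} \fill[red] \p circle (0.13);
\foreach \p in {(0,-1),(2,-1),(3,-2),(5,-2),(6,-1)} \fill[blue] \p circle (0.13);
\end{tikzpicture}
\caption{A rung, a detour, a down-step that is open above, and an up-step. The touching pairs are dotted.}\label{fig}
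\end{figure}

\begin{lem}\label{draw}
From a periodic ladder of rate $\varrho$ we can construct a folding with at least $\varrho-5$ contacts, in time polynomial in $N$ and the length of the period.
\end{lem}

\begin{proof}
The difference $x-y$ is odd at both ends of every block, and it grows by $(W_1+W_2)N$ in a period. Discard the blocks during which it passes a multiple of $N$, and group the others by $\lfloor (x-y)/N\rfloor$. A period has $W_1+W_2$ groups and at most this many discarded blocks, so some group has value at least $\varrho-3$. Within a group the two strands run through disjoint arcs of the necklace. We draw this group from left to right. At both ends of each block the upper strand will be directly above the lower one (see Figure \ref{fig}).

A rung takes one column. A down-step takes two: up to translation, we put $x,y,x',y'$ at $(0,0)$, $(0,-1)$, $(1,-1)$, $(1,-2)$. If $x'-x=2k+2$, the upper strand climbs to $(0,k)$, moves right and descends to $x'$. If $y-y'=2k+2$, the lower strand descends to $(0,-2-k)$, moves right and climbs to $y'$. An up-step is the mirror image in a horizontal line. All touching pairs are now adjacent. If a block is open above, then it uses no point of its first column above $x$, and symmetrically if it is open below.

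Between two blocks both strands move $w=\min(g,g')$ units to the right. If $g=w+2k$ with $k>0$, the upper strand makes a detour of height $k$. It goes up in the first column after the earlier block and comes down in the second. If $w\ge3$, these columns belong to no block. If $w=2$, the second one is the first column of the later block, which is open above. The case $g'>w$ is symmetric.

The two remaining arcs of the necklace have odd length. We draw them as horizontal hairpins, to the left and to the right. A touching pair of beads fails to be a contact only if it is the pair of ends of such an arc of length one. This loses at most $2$.
\end{proof}

We often build a ladder from left to right by a rule with polynomially many states. The rule then enters a cycle, and we take the periodic ladder obtained by repeating this cycle. All our ladders have polynomial period, so it remains to find one of large rate.

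A \emph{gap} is the distance between two consecutive beads of the same colour. It is \emph{short} if it equals $2$, and \emph{long} otherwise, in which case it is at least $4$. The appended letters ensure that both colours have a long gap. A bead is \emph{isolated} if both of its gaps are long. A \emph{cluster} is a maximal sequence of at least two beads of one colour joined by short gaps.

Until Construction \ref{c4}, the upper strand uses red beads and the lower strand uses blue beads. The words \emph{first}, \emph{next} and \emph{last} refer to the direction of the strand. The \emph{entering gap} of a bead is the gap just before it.

\begin{lem}\label{moves}
Suppose that the last block of a ladder ends at a red bead and a blue bead. Let $r_1,r_2,\dots$ and $b_1,b_2,\dots$ be the next red and blue beads. We can continue with any of the following blocks.
\begin{enumerate}
\item[(a)] A rung on any $r_i$ and $b_j$. Its value is $1$.
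\item[(b)] A \emph{cherry}, if one of $r_1,b_1$ has a long and the other a short entering gap. It uses one bead of the former colour and two of the latter, and its value is $2$.
\item[(c)] A \emph{full step} on $r_1,r_2,b_1,b_2$, unless one of $r_1,b_1$ is isolated and the other has a short entering gap. Its value is $3$.
\end{enumerate}
Each of these blocks ends at the last beads that it uses.
\end{lem}

\begin{proof}
Rungs are open on both sides, which gives (a). If the two entering gaps are both short or both long, then any step $(r_1,r_2;b_1,b_2)$ is allowed. Otherwise we may assume by symmetry that the red one is long and the blue one is short. The down-step $(r_1-2,r_1;b_1,b_2)$ is open above, which gives (b). If $r_1$ is not isolated, then $r_2=r_1+2$, so the down-step $(r_1,r_2;b_1,b_2)$ is open above. This gives (c).
\end{proof}

\begin{constr}\label{c1}
Take a full step whenever Lemma \ref{moves} offers one, and a cherry otherwise.
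\end{constr}

\begin{proof}[Proof of Theorem \ref{newman}]
A period uses $(W_1+W_2)n$ beads. A cherry has value $2$ for $3$ beads, and a full step has value $3$ for $4$ beads. So the rate is at least $\frac23n$, and Lemma \ref{draw} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $c$ and $c'$ be the numbers of red and blue clusters, and let $\ell$ and $\ell'$ be the numbers of red and blue long gaps. Each long gap is followed either by an isolated bead or by the first bead of a cluster. Exchanging the colours if necessary, we assume that $\ell\le\ell'$.

Our first construction gains over $\frac23n$ when there are many clusters. The second gains unless almost all red gaps are short and almost all blue gaps are long. The dust construction handles this last case.

\subsection{Many clusters}

\begin{constr}\label{c2}
Follow Construction \ref{c1}, with one exception. Suppose that it would take a cherry using $r_1,r_2,b_1$, and that $r_2$ is the first bead of a cluster of even size. Then take instead a rung on $r_1,b_1$, followed by a full step on $r_2,r_3,b_2,b_3$.
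\end{constr}

In the exceptional case $b_1$ is isolated. So both $r_2$ and $b_2$ have long entering gaps, and the full step is allowed. We count the two blocks as one move. All other full steps are called \emph{ordinary}.

\begin{lem}\label{clusters}
There is a periodic ladder of rate at least $\frac23n+\frac1{18}\max(c,c')$.
\end{lem}

\begin{proof}
We prove the bound with $c$; for $c'$ we exchange the colours. The value of a move exceeds $\frac23$ times the number of its beads by $\frac13$ for an ordinary full step, and by $0$ otherwise. We claim that among any two consecutive red clusters, at least one has its first bead in an ordinary full step.

Suppose that the first bead $r$ of a cluster $K$ is not in such a step. A move with $r_1=r$ would be an ordinary full step, so $r$ plays the role of $r_2$. The move is either a cherry, and then $|K|$ is odd, or the exceptional move, and then $|K|$ is even. In both cases an even number of beads of $K$ remain. While some remain, $r_1$ has a short entering gap and $r_2=r_1+2$, so each move uses exactly two of them. Hence some move ends at the last bead of $K$. From then until the next cluster is entered, $r_1$ has a long entering gap. So each move is an ordinary full step or a cherry whose only red bead is isolated. The next cluster is therefore entered by an ordinary full step, as claimed.

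A full step contains the first bead of at most one red cluster. So a period has at least $cW_1/2$ ordinary full steps. No move uses more than twice as many blue beads as red ones, so $W_2\le2W_1$. The rate is thus at least
\[
\frac23n+\frac{cW_1}{6(W_1+W_2)}\ge\frac23n+\frac c{18}.\qedhere
\]
\end{proof}

\subsection{Averaging over shifts}

The beads of one colour can be divided into consecutive pairs in two ways. For red, choose a way in which at least $\ell/2$ pairs begin with a bead whose entering gap is long, and split all such pairs. For blue, choose a way in which at least half of the isolated beads come first in their pairs, and split all pairs that begin with an isolated bead.

The resulting \emph{units} are whole pairs and single beads. Let there be $u$ red pairs, $s$ red singles, $u'$ blue pairs and $s'$ blue singles. Then $2u+s=2u'+s'=n$. The entering gap of a unit is that of its first bead. We record some properties of the units.
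\begin{enumerate}
\item[(U1)] Red pairs have short entering gaps, and at most $c$ red singles do. Indeed, such a single must be the second bead of a cluster.
\item[(U2)] Blue singles have long entering gaps, and at most $c'$ blue pairs do. Indeed, a blue pair does not begin with an isolated bead, so such a pair begins a cluster.
\item[(U3)] At most $c'$ blue singles are followed by a pair. Indeed, in that case either the single or the first bead of the pair begins a cluster.
\end{enumerate}
The choice of the pairings and (U1) give $\ell\le s\le\ell+c$ and $s'\ge\ell'-c'$. The second bead of a blue cluster lies in a whole pair, and different clusters give different pairs. Together with $c\le\ell\le\ell'$, this yields
\begin{equation}\label{params}
c\le\ell\le s,\qquad c'\le u',\qquad s'\ge s-c-c'.
\end{equation}

\begin{constr}\label{c3}
Start from any red unit and any blue unit, and advance both strands by one unit at a time. Use the following blocks.
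\begin{itemize}
\item For two pairs, use a full step.
\item For a single with a long entering gap and a pair with a short entering gap, use a cherry.
\item For the two singles of a split red pair, if they meet two blue singles, use one full step.
\item In every other case, use a rung on the last beads of the two units.
\end{itemize}
\end{constr}

Lemma \ref{moves} allows all these blocks. In the first case neither unit begins with an isolated bead, and in the third case both entering gaps are long.

\begin{lem}\label{shifts}
For some choice of the starting units, the rate is at least
\[
\frac23n+\frac{\frac13uu'+\frac16ss'-cu'-\frac32sc'}{u+s+u'+s'}.
\]
\end{lem}

\begin{proof}
Take one period from each of the different ladders. Together they combine each red unit with each blue unit exactly once. One such combination contributes $\frac1{u+s}+\frac1{u'+s'}$ to $W_1+W_2$. So the values of $W_1+W_2$ add up to $u+s+u'+s'$.

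Two pairs give value $3$, and two singles give value $1$. A pair and a single give value $2$, except in at most $cu'+sc'$ combinations, by (U1) and (U2), where they give $1$. By (U3), the third rule is applied at least $\frac s2(s'-c')$ times, and it adds $1$ each time. So the total value is at least
\[
3uu'+2us'+2su'+\tfrac32ss'-cu'-\tfrac32sc'.
\]
Now subtract
\[
\tfrac23n(u+s+u'+s')=\tfrac23\,(4uu'+3us'+3su'+2ss')
\]
and choose the best ladder.
\end{proof}

\subsection{The dust construction}

Divide each red cluster into consecutive pairs, leaving out the last bead if its size is odd. These pairs $\{r,r+2\}$ are the \emph{grains} of dust. Call the last bead of each blue unit a \emph{peg}. By (U2), any two pegs are at distance at least $4$. If the necklace has $a$ grains and $m$ pegs, then
\begin{equation}\label{am}
\frac{n-s}2\le\frac{n-\ell}2\le a\le\frac n2\le m=n-u'.
\end{equation}
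Grains and pegs are called \emph{items}. We number the items by the integers, in the order of their smallest positions.

We measure the scale of the dust by a queue, which grains join and pegs serve \cite{Lindley}. Let $d_i$ be the maximum of the number of grains minus the number of pegs, over all intervals of items ending at $i$, including the empty interval. Since $a\le m$, this is a finite periodic sequence. We have $d_i=d_{i-1}+1$ at a grain, and $d_i=\max(d_{i-1}-1,0)$ at a peg. The \emph{height} of item $i$ is
\[
h(i)=\max(d_{i-1},d_i).
\]
In a period the queue crosses each level equally often in the two directions. So $a$ of the pegs have the same multiset of heights as the grains, all positive, and the other $m-a$ pegs have height $0$.

Let $e(i)$ count the pegs before item $i$, starting from an arbitrary origin, and put $p(i)=e(i)+h(i)$. Whether $i$ is a grain or a peg, we have $p(i)\le e(i+1)+d_i$. Therefore
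\begin{equation}\label{mono}
p(i+1)\ge p(i),\quad\text{with strict inequality if $i+1$ is a grain.}
\end{equation}

A \emph{cell} is an ordered pair $(i,j)$ of items, where $i$ is meant for the upper strand and $j$ for the lower one, of one of the following two kinds.
\begin{itemize}
\item \emph{First kind:} $i$ is a grain, $j$ is a peg, and $h(i)\ge h(j)$.
\item \emph{Second kind:} $i$ is a peg, $j$ is a grain, and $h(i)<h(j)$.
\end{itemize}
So the dust is always supplied by the higher side. The \emph{level} of a cell is
\[
\psi(i,j)=e(i)+e(j)+\max\{h(i),h(j)\}=\max\{p(i)+e(j),\,e(i)+p(j)\}.
\]

\begin{lem}\label{levels}
The cells of one level can be listed so that $i$ strictly increases and $j$ strictly decreases. This list is periodic, with each strand going around the necklace once in a period. For some level, a period contains at least $2a-a^2/m$ cells.
\end{lem}

\begin{proof}
Let $(i,j)$ and $(i',j')$ be distinct cells with $i\le i'$ and $j\le j'$. We show that the second has a larger level. Assume that $(i,j)$ is of the first kind, so its level is $p(i)+e(j)$; the other case is symmetric. If $j'>j$, then $e(j')>e(j)$ because $j$ is a peg. If $j'=j$, then $i'>i$ is a grain, and $p(i')>p(i)$ by \eqref{mono}. In both cases $\psi(i',j')\ge p(i')+e(j')>\psi(i,j)$. This proves the first statement.

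Let $T=a+m$. Adding $T$ to $i$ or to $j$ raises the level by $m$. So each level is invariant under $(i,j)\mapsto(i+T,j-T)$. The cells in one period of level $k$ correspond to the cells in $[1,T]^2$ whose level is $k$ modulo $m$.

It remains to count the cells in $[1,T]^2$. Pegs of height $0$ occur in $2a(m-a)$ of them. The other pegs have the same heights as the grains. One kind uses a weak inequality and the other a strict one, so these pegs occur in exactly $a^2$ cells. The total is $2am-a^2$, and we take the best of the $m$ residues.
\end{proof}

\begin{lem}\label{changes}
In a period of such a list, the kind changes at most $4c$ times.
\end{lem}

\begin{proof}
The \emph{range} of a red cluster is the interval of items from its first grain to its last grain. Consecutive grains in a range start at distance $4$, so there is at most one peg between them. Hence $h$ is nondecreasing on each range.

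Let a cell $(i,j)$ of the first kind be followed by a cell $(i',j')$ of the second kind. Let $K$ and $K'$ be the ranges containing the grains $i$ and $j'$. If $i'\in K$ and $j\in K'$, then
\[
h(i')\ge h(i)\ge h(j)\ge h(j'),
\]
which is impossible for the second kind. So the last item of $K$ lies in $[i,i')$, or the last item of $K'$ lies in $[j',j)$. Each strand passes $c$ such last items in a period, so there are at most $2c$ changes of this type. The opposite changes are equally many.
\end{proof}

\begin{constr}\label{c4}
Take the level given by Lemma \ref{levels}, and delete every cell that differs in kind from its predecessor in the original list. Turn the remaining cells into steps, from left to right, as follows.

On the strand of the grain, the step runs from one bead of the grain to the other. Let $f$ and $f'$ be the distances from the end of the previous block to the peg and to the grain, along their respective strands.
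\begin{itemize}
\item If $f\ge4$ and $f'=2$, use the step that advances the strand of the peg by $2$, ends at the peg, and is open on the side of the peg.
\item Otherwise use the step that advances the strand of the peg by $2$, starts at the peg, and is open on the side of the grain.
\end{itemize}
\end{constr}

\begin{lem}\label{dust}
Construction \ref{c4} gives a ladder of rate at least $2a-a^2/m-4c$.
\end{lem}

\begin{proof}
In both cases the peg touches both beads of the grain, so each step has value at least $2$. A period of the list has $W_1+W_2=2$. Thus Lemmas \ref{levels} and \ref{changes} give the stated rate.

The numbers $f$ and $f'$ have the same parity. So the choice in the construction satisfies the ladder condition whenever $f,f'\ge2$. We verify these two inequalities, using that a block extends at most $2$ beyond its peg. If the previous block comes from a cell of the same kind, they hold because pegs are at least $4$ apart and grains are disjoint.

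Otherwise there is a deleted cell between the two blocks, of the same kind as the current cell. The current peg is at least $4$ beyond the deleted peg. The latter lies beyond the first bead that its strand meets in the grain of the previous block. Hence $f\ge3$.

For $f'$, let $z$ be the position of the peg of the previous block, and let $\{r,r+2\}$ be the deleted grain. If they are on the upper strand, then $r\ge z+1$. The current grain starts at $z+5$ or later, so $f'\ge3$.

If they are on the lower strand, then $r<z$, and we claim that $z\ne r+1$. Let $(i,j)$ be the cell of the previous block. If $z=r+1$, the deleted cell is $(i',j-1)$ for some $i'>i$, and it is of the second kind. A grain followed by a peg satisfies $h(j-1)=h(j)$ and $e(j-1)=e(j)$. Therefore
\[
\psi(i',j-1)=e(i')+e(j)+h(j-1)>p(i')+e(j)\ge\psi(i,j),
\]
although the two cells have the same level. So $z\ge r+3$. The current grain lies at or below $r-2\le z-5$, and again $f'\ge3$.
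\end{proof}

\subsection{Choosing the best ladder}

The algorithm builds the ladders of Lemmas \ref{clusters}, \ref{shifts} and \ref{dust}, and applies Lemma \ref{draw} to the one of largest rate. There are only polynomially many starting units and levels to try.

Divide all counts and rates by $n$, keeping the same letters. Suppose that the first two ladders have rate less than $\frac23+\frac1{600}$. We show that the third has a larger rate.

By Lemma \ref{clusters}, we have $c,c'<0.03$. Put $w=s+2u'$. Since $s'=1-2u'$, the last inequality of \eqref{params} gives $w<1.06$. Substituting $u=(1-s)/2$ and $s'=1-2u'$ in Lemma \ref{shifts}, we get
\begin{equation}\label{fail}
100(s+u'-3su')-600cu'-900sc'<\tfrac32+\tfrac s2-u'.
\end{equation}
Using $c,c'<0.03$, this implies
\[
72.5s+83u'-300su'<1.5 .
\]
Here $72.5s+83u'\ge41.5w$ and $su'\le w^2/8$, so $w(41.5-37.5w)<1.5$. The left side is concave in $w$, and it exceeds $1.5$ at both $w=0.04$ and $w=1.06$. Hence $w<0.04$.

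We now use \eqref{fail} again, this time with $c\le s$ and $c'\le u'$. We obtain $99.5s+101u'-1800su'<1.5$. Since $s<0.04$, it follows that $99.5s+29u'<1.5$, and therefore
\[
5s+\frac{u'}3\le\frac5{99.5}\,(99.5s+29u')<0.076 .
\]
The function $2a-a^2/m$ increases with $a$ for $a\le m$. By \eqref{am} and Lemma \ref{dust}, the rate of the dust construction is at least
\[
1-s-\frac{(1-s)^2}{4(1-u')}-4s\ \ge\ 1-5s-\frac1{4(1-u')}\ \ge\ \frac34-5s-\frac{u'}3\ >\ 0.674 ,
\]
where the second inequality uses $u'\le\frac14$. This is larger than $\frac23+\frac1{600}=\frac{401}{600}$. Lemma \ref{draw} and the bound \eqref{upper} complete the proof of Theorem \ref{main}.\hfill$\Box$

\section{Unbalanced strings}\label{unbalanced}

So far we have ignored the surplus letters of the more frequent colour. If there are many of them, the simple folding already does better when it is allowed to use them.

\begin{thm}\label{unb}
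If the colour classes have sizes $\varphi n$ and $n$, where $\varphi\ge1$, then a folding with at least $\frac{2\varphi}{2\varphi+1}n-O(1)$ contacts can be found in polynomial time.
\end{thm}

\begin{proof}
Let red be the larger class, regard every letter $H$ as a bead, and run Construction \ref{c1}. A move that uses $x$ red and $y$ blue beads contributes $(x/\varphi+y)/n$ to $W_1+W_2$. For $(x,y)=(1,2)$, $(2,2)$ and $(2,1)$, the value of the move divided by $x/\varphi+y$ is
\[
\frac{2\varphi}{2\varphi+1},\qquad\frac{3\varphi}{2\varphi+2},\qquad\frac{2\varphi}{\varphi+2},
\]
respectively. The first of these is the smallest. So the rate is at least $\frac{2\varphi}{2\varphi+1}n$, and Lemma \ref{draw} applies.
\end{proof}

The resulting ratio $\frac{\varphi}{2\varphi+1}$ exceeds that of Theorem \ref{main} for $\varphi\ge1.01$, and it tends to $1/2$. For balanced strings, the largest fraction of the bound \eqref{upper} that can always be attained lies between $\frac{401}{1200}$ and Newman's limit of $\frac12$. Its exact value remains open.

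\end{document}
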